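\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mi}{\mathrm i}
\newcommand{\cyl}{\mathcal Z}
\newcommand{\cmc}{\textsc{cmc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Rea}{Re}

\title[Alexandrov embedded cmc cylinders]{Mean-convex Alexandrov embedded constant mean curvature cylinders in the 3-sphere are rotational, without finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauswirth, Kilian and Schmidt proved that mean-convex Alexandrov embedded constant mean curvature cylinders of finite type in the round 3-sphere are rotational. We remove the finite type hypothesis. For positive mean curvature nothing takes its place. For minimal cylinders it suffices that the cylinder is conformally $\C^\ast$, or that its curvature is bounded. Under the corresponding hypotheses a non-compact surface of finite topology has bounded curvature and at least two ends, each asymptotic to rotational cylinders.
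\end{abstract}
\maketitle

\begin{center}
\textsc{Introduction}
\end{center}

The round 3-sphere contains many immersed tori of constant mean curvature (\cmc), see Pinkall-Sterling \cite{PinS} and Bobenko \cite{Bob}. Brendle \cite{Bre1} showed that the only embedded minimal one is the Clifford torus, and Andrews-Li \cite{AndL} that the embedded ones are rotational. Brendle \cite{Bre2} extended the latter statement to \cmc{} tori which bound an immersed mean-convex 3-manifold. Hauswirth-Kilian-Schmidt \cite{HKS} passed from tori to cylinders. They call an immersion $f:M\to\Sp^3$ of a connected surface a \emph{mean-convex Alexandrov embedding} if it extends to an immersion of a connected 3-manifold $N$ with $\partial N=M$, such that $N$ is complete in the induced metric and the mean curvature $H$ of $M$ for the inward normal is non-negative. Their main theorem says that such a \cmc{} cylinder is rotational if it is of \emph{finite type}. This amounts to three assumptions \cite[Section~2]{HKS}: the cylinder is conformally $\C/\tau\Z\simeq\C^\ast$, its Hopf differential is constant in this coordinate, and its curvature is bounded. We prove the following.

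\begin{theorem}\label{thm:main}
Let $f:M\to\Sp^3$ be a mean-convex Alexandrov embedded \cmc{} surface diffeomorphic to $\Sp^1\times\R$. Then $f$ is rotational as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $H>0$;
\item[(b)] $M$ is conformally equivalent to $\C^\ast$;
\item[(c)] the curvature of $M$ is bounded.
\end{enumerate}
\end{theorem}

The cylinders of \cite{HKS} are conformal immersions of $\C^\ast$, so by (b) the words ``finite type'' can be deleted from their theorem for every $H\ge0$. By (a) the classification is unconditional for $H>0$. Our arguments are local to an end and also give the next result. We write $\cyl=\C/2\pi\mi\Z$, and identify a punctured disc with $\{\Rea z\ge0\}\subset\cyl$.

\begin{theorem}\label{thm:ends}
Let $f:M\to\Sp^3$ be a non-compact mean-convex Alexandrov embedded \cmc{} surface of finite topology. Suppose that $H>0$, or that all ends are conformally punctured discs, or that the curvature is bounded. Then:
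\begin{enumerate}
\item[(i)] $M$ is a compact Riemann surface with $n\ge2$ punctures.
\item[(ii)] The curvature is bounded, and the Hopf differential has a pole of order exactly two at each puncture.
\item[(iii)] If $\Rea z_k\to\infty$ in an end, then a subsequence of $f(\,\cdot+z_k)$ converges smoothly on compact sets to a rotational \cmc{} immersion of $\cyl$.
\end{enumerate}
\end{theorem}

For properly embedded surfaces in $\R^3$, results of this kind are due to Meeks \cite{Mee} and Korevaar-Kusner-Solomon \cite{KKS}, and Meeks-Tinaglia \cite{MT} removed properness. These works use Alexandrov reflection and the Colding-Minicozzi theory of embedded discs, and neither applies to an immersed domain in $\Sp^3$.

One case is not settled here. We do not exclude a minimal cylinder which has unbounded curvature and at the same time is not conformally $\C^\ast$. See Remark~\ref{rem:open}.

The proof uses no spectral curves and rests on two facts. The first concerns the curvature $H+u$ of the largest ball in $N$ touching a given point of $M$: if $g$ is the induced metric, then $ug$ has non-positive curvature, and its flatness forces rotational symmetry. The underlying two-point computation is that of Brendle \cite{Bre1,Bre2} and Andrews-Li \cite{AndL}. Reading it as a differential inequality for the inscribed radius goes back to Andrews-Langford-McCoy \cite{ALM} and Brendle \cite{Bre3}. See Lambert and M\"ader-Baumdicker \cite{LM} for Alexandrov immersed flows, and Niu \cite{Niu} for properly embedded \cmc{} hypersurfaces of Euclidean space.

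The second fact is a spectral gap for the Dirac operator of $M$. For compact boundaries it is due to Hijazi-Montiel-Zhang \cite{HMZ}, and we follow the proof with a local boundary condition of Hijazi-Montiel \cite{HM}. Non-compact boundaries are treated by Gro{\ss}e-Nakad \cite{GN} under further geometric assumptions. We use the gap to determine the conformal type of the ends. Wu \cite{Wu} obtains metric information on such ends from capillary surfaces. A rescaling argument in the manner of Zalcman \cite{Zal} combines the two facts and bounds the metric $ug$ on each end.

The paper is organized as follows. Section~\ref{sec:balls} collects properties of inscribed balls, and Section~\ref{sec:inequality} proves the differential inequality. Section~\ref{sec:dirac} treats the Dirac operator and the conformal type. In Section~\ref{sec:factor} we bound the conformal factor on an end. Theorem~\ref{thm:ends} is proved in Section~\ref{sec:ends} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

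\section{Inscribed balls}\label{sec:balls}

This section fixes the notation and records how the bounding manifold enters. Throughout, $f:N\to\Sp^3\subset\R^4$ is a mean-convex Alexandrov embedding whose boundary $M$ is non-compact and has constant mean curvature $H\ge0$. As a closed submanifold of $N$, the surface $M$ is complete. Tangent vectors are identified with their images in $\R^4$.

\subsection{Structure equations}
Let $\nu$ be the inward unit normal. We write the principal curvatures as $\kappa_1=H+a$ and $\kappa_2=H-a$ with $a\ge0$, and choose orthonormal $e_1,e_2$ with $d\nu(e_i)=-\kappa_ie_i$. The Gau{\ss} curvature is $K=1+H^2-a^2$, and the Laplace-Beltrami operator of $M$ satisfies
\begin{equation}\label{eq:laplace}
\Delta f=2H\nu-2f,\qquad \Delta\nu=2Hf-2(H^2+a^2)\nu .
\end{equation}
In a conformal coordinate $z=x+\mi y$ the metric is $e^{2\omega}|dz|^2$. The Hopf differential $Q\,dz^2$, $Q=2\ip{f_{zz}}{\nu}$, is holomorphic, and
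\begin{equation}\label{eq:hopf}
|Q|=ae^{2\omega},\qquad \Delta\omega=-K,\qquad \Delta\log a=2K\ \text{ where }a>0 .
\end{equation}
We have $Q\not\equiv0$, because a complete totally umbilic surface is a sphere. The first equation in \eqref{eq:laplace} reads
\begin{equation}\label{eq:system}
f_{xx}+f_{yy}=2e^{2\omega}(H\nu-f),
\end{equation}
and the right hand side is a polynomial in $f,f_x,f_y$. By elliptic estimates, an upper bound for $\omega$ on a disc bounds all derivatives of $f$, and hence $Q$, on every smaller disc.

\subsection{The cut locus function}
For $p\in M$ let $\gamma_p$ be the inward normal geodesic, and let $c(p)$ be the largest $t$ for which $\gamma_p(t)$ has distance $t$ from $M$. We use the standard properties of this function (see \cite{HKS4,Sak}). It is positive, continuous, and at most the focal distance $\arccot\kappa_1$. If $c(p)<\arccot\kappa_1(p)$, then $\gamma_p(c(p))=\gamma_q(c(p))$ for some $q\ne p$. The map $(p,t)\mapsto\gamma_p(t)$ is injective on $\{t<c(p)\}$. Put
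\[
\mu=\cot c,\qquad u=\mu-H\ge a .
\]
The closed round ball of radius $c(p)$ about $f(\gamma_p(c(p)))$ is
\[
B_p=\{Y\in\Sp^3\mid \mu(p)(1-\ip{f(p)}{Y})\le\ip{\nu(p)}{Y}\}.
\]
Since $N$ is complete, the exponential map at $\gamma_p(c(p))$ provides a lift $G_p:B_p\to N$ with $f\circ G_p=\mathrm{id}$ and $G_p(f(p))=p$. It maps the interior of $B_p$ to $N\setminus M$ and depends continuously on $p$.

If $u(p)=0$, a sphere of mean curvature $H$ would touch $M$ from the inside, and the maximum principle would give $Q\equiv0$. Hence $u>0$, and the balls $B_p$ are convex. For $O\in\Sp^3$ let $\pi_O(Y)$ be the unit initial direction of the shortest geodesic from $O$ to $Y\neq\pm O$. Part (i) of the next lemma is taken from \cite{Bre2}.

\begin{lemma}\label{lem:lift}
{\rm(i)} If $q\in M\cap G_p(B_p)$, then the function
\[
Z(p',q')=\mu(p')(1-\ip{f(p')}{f(q')})-\ip{\nu(p')}{f(q')}
\]
is non-negative near $(p,q)$ in $M\times M$.

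{\rm(ii)} Let $X\subset M$ be connected, and let $O$ be interior to $B_p$ for all $p\in X$. Then $\tilde O=G_p(O)$ does not depend on $p\in X$. The shortest geodesic from $O$ to $f(p)$ lifts to a geodesic from $\tilde O$ to $p$, and $\pi_O\circ f$ is injective on $X$.
\end{lemma}

\begin{proof}
(i) If $Z(p',q')<0$, then $f(q')$ is interior to $B_{p'}$. So $G_{p'}(f(q'))$ is a point of $N\setminus M$ with the same image as $q'\in M$. For $(p',q')$ near $(p,q)$ both points are near $q$, where $f$ is injective. This is impossible.

(ii) The map $p\mapsto G_p(O)$ is continuous and takes values in the discrete set $f^{-1}(O)$. Apart from its end point, the segment from $O$ to $f(p)$ is interior to $B_p$. Hence $p$ is the first point of $M$ on the geodesic which leaves $\tilde O$ in the direction $\pi_O(f(p))$.
\end{proof}

\subsection{Limits}
Let $\Omega$ be a connected non-compact surface. A \emph{limit} of $M$ is a smooth map $F:\Omega\to\Sp^3$ together with local diffeomorphisms $\iota_k:\Omega_k\to M$, defined on open sets exhausting $\Omega$, such that $f_k=f\circ\iota_k\to F$ smoothly on compact sets. An index $k$ denotes pull-back by $\iota_k$. Where $F$ is an immersion it has constant mean curvature $H$, and we use the letters $\nu,a,\omega$ for its data as well.

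\begin{lemma}\label{lem:closing}
Let the maps $\iota_k$ of a limit be injective, and let $X\Subset\Omega$ be open and connected. Suppose that for large $k$ the point $O$ is interior to $B_{\iota_k(z)}$ for all $z\in X$. If $\pi_O\circ F$ is a local diffeomorphism on $X$, then it is injective on $X$.
\end{lemma}

\begin{proof}
Suppose that it takes the same value at two points. By the inverse function theorem, for large $k$ the map $\pi_O\circ f_k$ takes this value near each of them. This contradicts Lemma~\ref{lem:lift}~(ii).
\end{proof}

An immersed limit is \emph{unstable} if $L=\Delta+2+2H^2+2a^2$ satisfies $\int\eta L\eta>0$ for some compactly supported $\eta$. This holds whenever the induced conformal structure is parabolic, since then there are cut-off functions which equal $1$ on a fixed disc and have arbitrarily small Dirichlet integral.

\begin{lemma}\label{lem:lens}
If an immersed limit is unstable, then the functions $u_k$ are uniformly bounded on compact subsets of $\Omega$.
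\end{lemma}

\begin{proof}
A given compact set lies in a smooth domain $U\Subset\Omega$ on which the first Dirichlet eigenvalue of $-L$ is negative. Add to the positive eigenfunction a small multiple of a smooth non-negative function which near $\partial U$ is the squared distance to $\partial U$. This gives $\zeta$ with $\zeta>0$ in $U$, $\zeta=0$ on $\partial U$, and $L\zeta>0$ on $\bar U$. The derivative of the mean curvature in the direction $\zeta\nu$ is $\frac12L\zeta$. So there is $t_0>0$ such that, for $0<t\le t_0$ and large $k$, the normal graph of $t\zeta$ over $f_k|_{\bar U}$ is immersed, transversal to the normal geodesics, and of mean curvature $>H$ for the normal $n$ which points along these geodesics.

Fix such a $k$. We claim that for all $z\in U$ the geodesic $\gamma_{\iota_k(z)}$ stays in $N\setminus M$ on $(0,t_0\zeta(z)]$. As $c$ has a positive minimum on $\iota_k(\bar U)$, this holds for $z$ near $\partial U$, and it holds for all $z$ if $t_0$ is replaced by a small $t$. If it fails for a first $t\le t_0$, then the graph of $t\zeta$ lifts to $N$ and touches $M$ at a point $q$ lying over $U$. The normal geodesic reaches $q$ from the interior of $N$, so $n=-\nu(q)$. The graph lies in $N$, so its mean curvature with respect to $n$ is at most $-H$ at $q$. This contradiction proves the claim.

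Hence over the given compact set a one-sided tubular neighbourhood of $f_k$, of width independent of $k$, lifts to $N\setminus M$. The maps $f_k$ converge smoothly, so this neighbourhood contains open tangent balls of a fixed radius. That radius is a lower bound for $c\circ\iota_k$.
\end{proof}

The following is proved in \cite{HKS4} for parabolic $M$.

\begin{corollary}\label{cor:collar}
If $H=0$ and the curvature of $M$ is bounded, then $u$ is bounded.
\end{corollary}

\begin{proof}
Suppose that $u(p_k)\to\infty$. By the curvature bound, a subsequence of $(M,p_k)$ has a complete non-compact immersed limit. By Fischer-Colbrie and Schoen \cite[Theorem~3]{FCS}, a complete non-compact oriented stable minimal surface in a 3-manifold of non-negative scalar curvature is conformally a plane or a cylinder, and so is parabolic. The limit is therefore unstable, contradicting Lemma~\ref{lem:lens}.
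\end{proof}

\section{The differential inequality}\label{sec:inequality}

We now show that $u$ satisfies the last equation in \eqref{eq:hopf} as an inequality, with an additional gradient term. Put $\theta=(u-a)/(u+a)\in[0,1]$.

\begin{proposition}\label{prop:inequality}
Let $\varphi$ be smooth near $p\in M$, with $\varphi\ge\log u$ and equality at $p$. Then at $p$
\begin{equation}\label{eq:inequality}
\Delta\varphi\ge2K+\theta\,|\nabla\varphi|^2+(1-\theta)(e_1\varphi)^2 .
\end{equation}
In particular $\log u+2\omega$ is subharmonic in every conformal coordinate.
\end{proposition}

\begin{proof}
Write $X=f(p)$ and $\mu=\mu(p)$. Suppose first that $u(p)=a(p)$, so that $a(p)>0$ and $\theta=0$. Then $\varphi$ touches $\log a$ from above, and $\Delta\varphi\ge2K$ by \eqref{eq:hopf}. Let $\sigma$ be the geodesic of $M$ through $p$ with $\sigma'(0)=e_1$. By Lemma~\ref{lem:lift}~(i), $Z(p,\sigma(s))\ge0$ for small $s$. The derivatives of this function of orders $0,1,2,3$ at $s=0$ are $0$, $0$, $\mu-\kappa_1=0$ and $-e_1\kappa_1$. Hence $e_1a=0$, and so $e_1\varphi=0$.

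Now let $u(p)>a(p)$. There is $q\ne p$ with $\gamma_q(c(p))=\gamma_p(c(p))$. Put
\[
Y=f(q),\qquad\delta=1-\ip XY,\qquad\xi_i=\ip{e_i}{Y}/\delta .
\]
Here $\delta>0$, because $f$ is injective on $G_p(B_p)$. We have $\ip{\nu(p)}Y=\mu\delta$ and $\mu X+\nu(p)=\mu Y+\nu(q)$. The reflection of $\R^4$ in $(X-Y)^\perp$ therefore exchanges $X$ with $Y$ and $\nu(p)$ with $\nu(q)$. It maps $e_i$ to
\[
\tilde e_i=e_i+\xi_i(X-Y),
\]
so these vectors form an orthonormal basis of $T_qM$.

Let $\chi=H+e^\varphi$, and let $W$ be the function $Z$ with $\mu(p')$ replaced by $\chi(p')$. Then $W\ge Z\ge0$ near $(p,q)$, and $W(p,q)=0$. Take normal coordinates $p_i$ at $p$ and $q_i$ at $q$ for the bases $e_i$ and $\tilde e_i$, and write $\chi_i=e_i\chi$. The equation $\partial_{p_i}W=0$ gives
\[
\chi_i=(\mu-\kappa_i)\,\xi_i .
\]
Using this, \eqref{eq:laplace}, $\ip X{\tilde e_i}=\delta\xi_i$ and $\ip{e_i}{\tilde e_i}=1-\delta\xi_i^2$, we find at $(p,q)$
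\begin{align*}
\partial_{p_i}\partial_{q_i}W&=-\chi_i\ip X{\tilde e_i}-(\mu-\kappa_i)\ip{e_i}{\tilde e_i}=-(\mu-\kappa_i),\\
\textstyle\sum_i\partial_{q_i}^2W&=-\ip{\mu Y+\nu(q)}{2H\nu(q)-2Y}=2u,\\
\textstyle\sum_i\partial_{p_i}^2W&=2u(1-\delta)+\delta\bigl(\Delta\chi-2\textstyle\sum_i\chi_i\xi_i-2H\mu^2+2(H^2+a^2)\mu\bigr)\\
&=2u+\delta\bigl(\Delta\chi-2\textstyle\sum_i\chi_i\xi_i-2Ku-2H(u^2-a^2)\bigr).
\end{align*}
Since $\sum_i(\mu-\kappa_i)=2u$, the inequality $\sum_i(\partial_{p_i}+\partial_{q_i})^2W\ge0$ says
\[
\Delta\chi\ge2Ku+2H(u^2-a^2)+\frac{2\chi_1^2}{u-a}+\frac{2\chi_2^2}{u+a}.
\]
Drop the term containing $H\ge 0$, and insert $\chi_i=u\,e_i\varphi$ and $\Delta\chi=u(\Delta\varphi+|\nabla\varphi|^2)$. We obtain
\[
\Delta\varphi\ge2K+\theta^{-1}(e_1\varphi)^2+\theta\,(e_2\varphi)^2,
\]
which implies \eqref{eq:inequality}.

Finally, by \eqref{eq:hopf} the function $\log u+2\omega$ is subharmonic in the viscosity sense, and hence subharmonic.
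\end{proof}

The equality case leads to rotational symmetry, as in \cite{AndL,Bre2}.

\begin{lemma}\label{lem:rigid}
Let $F:\cyl\to\Sp^3$ be a conformal \cmc{} immersion with $\omega$ bounded and $Q$ a non-zero constant. Let $u^\ast\ge a$ be bounded and upper semicontinuous, and suppose that the conclusion of Proposition~\ref{prop:inequality} holds with $u^\ast$ in place of $u$. Then $u^\ast=a$ or $a$ is constant. Moreover, rotate the coordinate $z=x+\mi y$ on the universal cover so that $Q>0$. Then there is $T\in\mathfrak{so}(4)$ of rank two with
\[
F_x=TF,\qquad T\nu=\nu_x=-\kappa_1F_x .
\]
In particular $F$ is rotational.
\end{lemma}

\begin{proof}
The function $\log u^\ast+2\omega$ is subharmonic and bounded on $\cyl\simeq\C^\ast$, so it is constant. By \eqref{eq:hopf}, $u^\ast/a$ is then constant. We may thus take $\varphi=\log u^\ast$ in \eqref{eq:inequality}, and $\Delta\varphi=2K$. This gives $e_1a=0$, and also $\nabla a=0$ unless $u^\ast=a$.

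In the rotated coordinate $\partial_x$ is parallel to $e_1$, so $\omega$ depends only on $y$. Translations in $x$ preserve both fundamental forms, and are therefore induced by a group $\exp(xT)$ of isometries. We have $TF_y=F_{xy}=\omega_yF_x$ and $T\nu=-\kappa_1F_x$. So $T\ne0$ annihilates the independent vectors $F_y-\omega_yF$ and $\nu+\kappa_1F$, and has rank two.
\end{proof}

\section{The Dirac operator and the conformal type}\label{sec:dirac}

\subsection{Spinors}
Pull back the spin structure of $\Sp^3$ to $N$, and let $D_N$ be the Dirac operator. Along $M$ the spinor bundle splits orthogonally into the eigenbundles $S^\pm$ of Clifford multiplication by $\mi\nu$. We write $\Psi|_M=\Psi^++\Psi^-$. The Dirac operator $D$ of $M$ is symmetric and exchanges $S^+$ and $S^-$. We need three standard facts.

First, the spinorial Reilly formula \cite{HMZ} states that for smooth compactly supported $\Psi$ on $N$
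\begin{equation}\label{eq:reilly}
\int_N|D_N\Psi|^2=\int_N\bigl(|\nabla\Psi|^2+\tfrac32|\Psi|^2\bigr)+\int_M\bigl(H|\Psi|^2-2\Rea\ip{D\Psi^+}{\Psi^-}\bigr).
\end{equation}
Second, $\Psi^+=0$ and $\Psi^-=0$ are local elliptic boundary conditions for $D_N$, and each is the adjoint of the other \cite{HMR}. In particular weak solutions are smooth up to the boundary.

Third, one of the two bundles, which we name $S^+$, is a square root of the canonical bundle, and its harmonic sections are the holomorphic ones \cite{Hit}. For $\psi=b\sqrt{dz}$ supported in a conformal chart, the $L^2$-norms are
\begin{equation}\label{eq:norms}
\|\psi\|^2=\int|b|^2e^{\omega}\,dx\,dy,\qquad\|D\psi\|^2=4\int|b_{\bar z}|^2e^{-\omega}\,dx\,dy .
\end{equation}
The bundle $S^-$ is the complex conjugate of $S^+$.

\begin{proposition}\label{prop:gap}
Let $X\subset M$. Suppose that $H>0$, or that $u\le C$ on $X$. Then there is $\lambda>0$, depending only on $H$ and $C$, such that
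\[
\|D\psi\|\ge\lambda\|\psi\|
\]
for all smooth sections $\psi$ of $S^+$ or of $S^-$ with compact support in $X$.
\end{proposition}

\begin{proof}
By symmetry we consider $S^+$, and we may take $X$ to be the support of $\psi$. There is $\lambda>0$ such that for all smooth compactly supported $\Psi$
\begin{equation}\label{eq:trace}
\int_N\bigl(|\nabla\Psi|^2+\tfrac32|\Psi|^2\bigr)+H\int_M|\Psi|^2\ge\lambda\int_X|\Psi|^2 .
\end{equation}
If $H>0$, take $\lambda=H$. If $u\le C$ on $X$, then $c\ge c_0=\arccot(H+C)$ there. The map $(p,t)\mapsto\gamma_p(t)$ is injective on $X\times[0,c_0/2]$, with Jacobian $\prod_i(\cos t-\kappa_i\sin t)\ge\frac14$. So \eqref{eq:trace} follows from the one-dimensional trace inequality along the geodesics $\gamma_p$.

Next we show that the spinors $D_N\Psi$, with $\Psi$ smooth, compactly supported and $\Psi^+=0$, are dense in $L^2(N)$. Let $\Phi\in L^2(N)$ be orthogonal to all of them. Then $\Phi$ is smooth, $D_N\Phi=0$ and $\Phi^-=0$. As $N$ is complete, there are compactly supported cut-off functions $\eta_j\to1$ with $|\nabla\eta_j|\le1/j$. By \eqref{eq:reilly},
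\[
\tfrac32\int_N|\eta_j\Phi|^2\le\int_N|D_N(\eta_j\Phi)|^2\le j^{-2}\int_N|\Phi|^2,
\]
so $\Phi=0$.

It follows that among the smooth compactly supported $\Psi$ with $\Psi^+=\psi$ the infimum of $\int_N|D_N\Psi|^2$ is zero. For each such $\Psi$, \eqref{eq:reilly} and \eqref{eq:trace} give
\[
\int_N|D_N\Psi|^2\ge\int_X\bigl(\lambda|\psi|^2+\lambda|\Psi^-|^2-2|D\psi||\Psi^-|\bigr)\ge\lambda\|\psi\|^2-\lambda^{-1}\|D\psi\|^2 .
\]
This proves the proposition.
\end{proof}

\subsection{Annular ends}
The gap produces a square integrable holomorphic spinor on each end, and this determines the conformal type.

\begin{proposition}\label{prop:parabolic}
If $H>0$ or the curvature of $M$ is bounded, then every annular end of $M$ is conformally a punctured disc.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:collar}, Proposition~\ref{prop:gap} applies with $X=M$. The end has a representative $E$ which is conformally $\{r<|w|\le1\}$ with $r\ge0$, and which is disjoint from some closed disc $V\subset M$. Let $\psi_0$ be a nowhere vanishing harmonic section of $S^-$ near $V$. Let $\eta\ge0$ be a non-zero smooth function supported in $V$.

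By Proposition~\ref{prop:gap}, the map $D\psi\mapsto\int\ip{\psi}{\eta\psi_0}$, for compactly supported sections $\psi$ of $S^-$, is well defined and $L^2$-bounded. The Riesz representation theorem gives $\phi\in L^2(S^+)$ with $D\phi=\eta\psi_0$. The section $\phi$ is smooth, and holomorphic on the connected set $M\setminus V$. If it vanished on $E$, it would be supported in $V$, and then
\[
0=\int\ip{\phi}{D\psi_0}=\int\ip{D\phi}{\psi_0}=\int\eta|\psi_0|^2>0 .
\]
So $\alpha=\phi^2$ is a non-zero holomorphic 1-form on $E$, and $\int_E|\alpha|\,dA<\infty$.

Suppose that $r>0$. Then $w^m$ is bounded on $E$ for every $m\in\Z$. As $M$ is complete, there are compactly supported $\eta_j$ with $\eta_j=1$ on $\partial E$ and $|\nabla\eta_j|\le1/j$. By Stokes' theorem
\[
\Bigl|\oint_{\partial E}w^m\alpha\Bigr|=\Bigl|\int_Ed\eta_j\wedge w^m\alpha\Bigr|\le\frac{C_m}{j}\int_E|\alpha|\,dA\longrightarrow0 .
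\]
All Laurent coefficients of $\alpha$ vanish, which is a contradiction. Hence $r=0$.
\end{proof}

\section{A bound for the conformal factor}\label{sec:factor}

In this section $H\ge0$ is arbitrary and no curvature bound is assumed. We study conformal limits of $M$, first with non-vanishing and then with vanishing Hopf differential.

\begin{lemma}\label{lem:nonumbilic}
For $C_0,q>0$ there are $R,C>0$ with the following property. If a holomorphic immersion of the disc $\{|z|<R\}$ into $M$ satisfies $e^\omega\le C_0$ and $|Q|\ge q$, then $\omega(0)\ge-C$ and $u(0)\le C$.
\end{lemma}

\begin{proof}
Let $R\ge2$, and suppose that $\epsilon=e^{\omega(0)}<1$. By \eqref{eq:system}, $e^\omega=|f_x|$ has a Lipschitz constant $\Lambda=\Lambda(C_0,H)$ on the unit disc. There \eqref{eq:hopf} gives
\[
\omega_{xx}+\omega_{yy}=|Q|^2e^{-2\omega}-(1+H^2)e^{2\omega}\ge\frac{q^2}{(\epsilon+\Lambda|z|)^2}-(1+H^2)C_0^2 .
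\]
By Green's formula, the mean of $\omega$ on the unit circle exceeds $\omega(0)$ by at least
\[
\frac{q^2}{(1+\Lambda)^2}\int_\epsilon^1\log\frac1r\,\frac{dr}r-(1+H^2)C_0^2
=\frac{q^2\log^2\epsilon}{2(1+\Lambda)^2}-(1+H^2)C_0^2 .
\]
It also exceeds $\omega(0)$ by at most $\log C_0+|\log\epsilon|$. This bounds $\epsilon$ from below.

If no $R$ and $C$ gave the bound on $u$, there would be such immersions with $R_k\to\infty$ and $u_k(0)\to\infty$. By the first part, a subsequence has a limit which is a conformal immersion of $\C$. It is unstable, contradicting Lemma~\ref{lem:lens}.
\end{proof}

\begin{lemma}\label{lem:umbilic}
Let $F:\Omega\to\Sp^3$ be a non-constant limit, where $\Omega=\C$ or $\Omega=\cyl$. Suppose that the maps $\iota_k$ are holomorphic and injective, and that $Q_k\to0$ locally uniformly. Then $\Omega=\cyl$, and for suitable $\tau_k>0$ a subsequence of $Q_k/\tau_k$ converges locally uniformly to a non-zero constant.
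\end{lemma}

\begin{proof}
The map $F$ is weakly conformal and satisfies $|F_{z\bar z}|\le C|F_z|$ locally. By Hartman-Wintner \cite{HW} the zeroes of $F_z$ are isolated. Their complement $\Omega'$ is connected and parabolic. On $\Omega'$ the map $F$ is a totally umbilic immersion. Hence $F$ is a holomorphic map to a suitably oriented round sphere $S$. This sphere bounds a ball $B$ of radius $r=\arccot H$, and $\nu$ points to its centre $O$. We proceed in three steps.

\smallskip
\noindent{\bf 1.} \emph{For each compact $X\subset\Omega'$ there are $U\Subset\Omega'$ and $C$ such that for large $k$}
\begin{equation}\label{eq:ua}
\max_Xu_k\le C\max_{\bar U}a_k .
\end{equation}
By parabolicity, $X$ lies in a smooth domain $U\Subset\Omega'$ whose first Dirichlet eigenvalue for the metric of $F$ is $\lambda_1<\frac12$. Let $\zeta>0$ be the eigenfunction with maximum $1$, and let $\alpha_k=\max_{\bar U}a_k$. Then $\alpha_k\to0$.

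Let $u_k\zeta^2$ attain its maximum at $z\in U$, and suppose that $u_k(z)>3\alpha_k$. Then $\theta>\frac12$ at $z$, and a function $\varphi=\mathrm{const}-2\log\zeta$ touches $\log u_k$ from above there. In the metric of $f_k$ we have
\[
\Delta\varphi=2\lambda_1e^{2(\omega-\omega_k)}+2|\nabla\log\zeta|^2,\qquad\theta|\nabla\varphi|^2\ge2|\nabla\log\zeta|^2 .
\]
So \eqref{eq:inequality} gives $\lambda_1e^{2(\omega-\omega_k)}\ge1-\alpha_k^2$, which fails for large $k$. Hence $u_k\zeta^2\le3\alpha_k$ on $U$, and \eqref{eq:ua} follows.

\smallskip
\noindent{\bf 2.} \emph{$F$ is injective.}
By \eqref{eq:ua}, the balls $B_{\iota_k(z)}$ converge to $B$ locally uniformly in $z\in\Omega'$. Lemma~\ref{lem:closing} shows that $F$ is injective on $\Omega'$. A holomorphic map with this property has no branch points. So $F$ is a biholomorphic map from $\Omega=\Omega'$ onto $S\setminus P$, where $P$ is one point if $\Omega=\C$ and two points if $\Omega=\cyl$.

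\smallskip
\noindent{\bf 3.} \emph{Linearization.}
Put $\tau_k=u_k(0)$, so that $\tau_k\to0$. Composing $f$ with isometries which tend to the identity, we may assume that $f_k$ and $F$ have the same value and the same normal at $0$. Then $B_{\iota_k(0)}$ has radius at least $r-\tau_k$, and touches $S$ from the inside. So it contains the ball of radius $r-2\tau_k$ about $O$. Consequently the point $\tilde O$ of Lemma~\ref{lem:lift}~(ii) has distance at least $r-2\tau_k$ from $M$.

Over compact subsets of $S\setminus P$ write $f_k$ as a radial graph, at distance $r+h_k$ from $O$. Then $h_k\to0$ smoothly and $h_k(F(0))=0$. By Lemma~\ref{lem:lift}~(ii) we have $h_k\ge-2\tau_k$.

Rescale $S$ to the unit sphere. Both $S$ and the graph have mean curvature $H$. Hence $h_k$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of $\Delta+2$. Harnack's inequality, applied to $h_k/\tau_k+2\ge0$, bounds $h_k/\tau_k$ on compact sets. A subsequence thus converges smoothly to a function $h$ on $S\setminus P$ with
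\[
\Delta h+2h=0,\qquad h\ge-2 .
\]
The linearization of the trace-free second fundamental form at $S$ is a multiple of the trace-free Hessian. So $Q_k\,dz^2/\tau_k$ converges to a holomorphic quadratic differential $Q_\infty$ on $S\setminus P$ with $|Q_\infty|\le C|\nabla^2h|$. By \eqref{eq:ua} with $X=\{0\}$ we have $Q_\infty\not\equiv0$.

Let $s$ be the distance from a point of $P$. The mean of $h$ over the circle of radius $s$ solves the radial equation for $\Delta+2$, and so is $O(|\log s|)$. Harnack's inequality for $h+2$ on these circles gives $h=O(|\log s|)$. Interior estimates then give $|\nabla^2h|=O(s^{-2}|\log s|)$. Hence $Q_\infty$ has at most double poles at $P$. A non-zero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. So $P$ consists of two points, $\Omega=\cyl$, and $Q_\infty$ is a constant multiple of $dz^2$.
\end{proof}

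\begin{proposition}\label{prop:factor}
If an end of $M$ is conformally $\{\Rea z\ge0\}\subset\cyl$, then $\omega$ is bounded from above on it.
\end{proposition}

\begin{proof}
Suppose that $\omega(z_k)\to\infty$, so that $\Rea z_k\to\infty$. Let $w_k$ maximize $(1-|z-z_k|)e^{\omega(z)}$ on the unit disc about $z_k$, which is embedded in $\cyl$. Let $2R_k\ge e^{\omega(z_k)}$ be the maximum. The maps
\[
\iota_k(z)=w_k+e^{-\omega(w_k)}z,\qquad|z|<R_k,
\]
are injective and satisfy $e^{\omega_k}\le2$ and $\omega_k(0)=0$. By \eqref{eq:system} a subsequence has a non-constant limit $F:\C\to\Sp^3$. Moreover $Q_k$ converges to a bounded entire function, that is, to a constant $q$. By Lemma~\ref{lem:umbilic}, $q\ne0$.

By Lemma~\ref{lem:nonumbilic} there is a constant $C$ such that, for every $\rho>0$ and all large $k$, we have $|\omega_k|\le C$ and $u_k\le C$ on $\{|z|\le\rho\}$. Fix a non-zero smooth function $\eta$ supported in the unit disc. Since $\iota_k$ is injective, $\psi=\eta(z/\rho)\sqrt{dz}$ defines a compactly supported section of $S^+$ on $M$. By \eqref{eq:norms},
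\[
\|\psi\|^2\ge\rho^2/C',\qquad\|D\psi\|^2\le C',
\]
with $C'$ independent of $\rho$. For large $\rho$ this contradicts Proposition~\ref{prop:gap}.
\end{proof}

\section{Surfaces of finite topology}\label{sec:ends}

We first complete the description of a single end.

\begin{proposition}\label{prop:end}
If an end of $M$ is conformally $\{\Rea z\ge0\}\subset\cyl$, then $\omega$ and $u$ are bounded on it, and $Q$ has a non-zero limit as $\Rea z\to\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:factor} and \eqref{eq:system}, $Q$ is bounded. Since $Q\not\equiv0$, we have $Q=e^{-mz}(q+o(1))$ with an integer $m\ge0$ and $q\ne0$. If $m=0$, then Lemma~\ref{lem:nonumbilic} finishes the proof.

Suppose that $m\ge1$. Every sequence of translates $f(\,\cdot+z_k)$ with $\Rea z_k\to\infty$ has a subsequence with a limit on $\cyl$. Along it $Q_k\to0$, and $Q_k(z)/Q_k(0)\to e^{-mz}$. By Lemma~\ref{lem:umbilic} the limit is constant. Therefore $e^\omega\to0$ as $x=\Rea z\to\infty$.

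Let $\Theta(x)=\int_0^{2\pi}|f_y|^2\,dy$. Integration by parts in $y$ gives
\[
\Theta''=2\int\bigl(|f_{xy}|^2+|f_{yy}|^2-\ip{f_{yy}}{f_{xx}+f_{yy}}\bigr)dy\ge\int\bigl(|f_{yy}|^2-|f_{xx}+f_{yy}|^2\bigr)dy .
\]
By \eqref{eq:system}, $|f_{xx}+f_{yy}|^2=4(1+H^2)e^{2\omega}|f_y|^2$. With Wirtinger's inequality we get $\Theta''\ge\Theta/4$ for large $x$. As $\Theta$ is bounded, $\Theta=O(e^{-x/2})$. Hence $\iint e^\omega\,dx\,dy<\infty$, and some ray $y=\mathrm{const}$ has finite length. This contradicts the completeness of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
By Proposition~\ref{prop:parabolic}, under each of the three hypotheses all ends are punctured discs. So $M$ is a punctured compact Riemann surface, and (ii) follows from Proposition~\ref{prop:end} and $a\le u$.

To prove (iii), pass to a subsequence of $f(\,\cdot+z_k)$ with a limit $F:\cyl\to\Sp^3$. By Proposition~\ref{prop:end}, $F$ is a conformal immersion with bounded $\omega$ and constant $Q\ne0$. The function
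\[
u^\ast(z)=\limsup_{k\to\infty,\ z'\to z}u_k(z')
\]
is bounded, upper semicontinuous and at least $a$. Suppose that $\log u^\ast-\varphi$ has a strict local maximum at $z$. Along a subsequence, $\log u_k-\varphi$ then has local maxima at points $z_k'\to z$ with $u_k(z_k')\to u^\ast(z)$. Since $a>0$, the coefficients of \eqref{eq:inequality} converge at these points. Hence $u^\ast$ satisfies the hypothesis of Lemma~\ref{lem:rigid}, and $F$ is rotational.

It remains to exclude $n=1$. For $T\in\mathfrak{so}(4)$ consider the flux form $\beta_T=\ip{T(\nu+Hf)}{df}$. It is closed, because
\[
d\beta_T(e_1,e_2)=-a\ip{Te_1}{e_2}-a\ip{Te_2}{e_1}=0 .
\]
If $n=1$, every loop $\Rea z=\mathrm{const}$ bounds a compact part of $M$. So for a limit $F$ as above, all the forms $\beta_T$ have zero period on $\cyl$. Take the rotated coordinate and the matrix $T$ from Lemma~\ref{lem:rigid}. Then $T(\nu+HF)=-aF_x$, and so $\beta_T=-|Q|\,dx$. Hence the period of $\cyl$ is parallel to the $y$-axis.

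If $a$ is constant, translations in $y$ are also induced by a group $\exp(yT')$ of isometries. Then $\beta_{T'}=|Q|\,dy$ has a non-zero period, a contradiction.

Otherwise $u^\ast=a$, and so $u_k\to a$ locally uniformly. Let $\ell>0$ satisfy $\exp(\ell T)=\mathrm{id}$, and let $I$ be the segment $0\le x\le\ell$, $y=0$. Its end points are distinct points of $\cyl$ with the same image under $F$. Along $I$ the vector $\nu+\kappa_1F$ is constant. So the balls $B_{\iota_k(z)}$, $z\in I$, all converge to one ball, whose boundary is tangent to $F$ along $I$. Let $O$ be its centre. Lemma~\ref{lem:closing} applies to a small neighbourhood of $I$, and shows that $\pi_O\circ F$ is injective there. This is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:parabolic}, each of (a) and (c) implies (b). So we may identify $M$ with $\cyl$. Apply Proposition~\ref{prop:end} to both ends. It shows that $\omega$ and $u$ are bounded on $\cyl$, and that $Q$ is bounded and not identically zero. By Liouville's theorem $Q$ is a non-zero constant. By Proposition~\ref{prop:inequality}, Lemma~\ref{lem:rigid} applies with $F=f$ and $u^\ast=u$. Hence $f$ is rotational. \qed

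\begin{remark}
The cylinder has constant Hopf differential and bounded curvature, so it is of finite type after all. By \cite[Theorem~1]{HKS} its bounding manifold $N$ is therefore diffeomorphic to the product of a closed disc with $\R$. The proof of rotational symmetry above does not use \cite{HKS}.
\end{remark}

\begin{remark}\label{rem:open}
For $H=0$ the additional hypothesis is used only to know that the ends are punctured discs. It could be dropped from both theorems if Proposition~\ref{prop:gap} held for $H=0$ and $X=M$ with some $\lambda>0$. We have not proved this. For closed embedded minimal surfaces, the sharp form of such a gap is the Dirac version of Yau's conjecture, posed as an open problem in \cite[Problem~1.5]{Zha}.
\end{remark}

\end{document}
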